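\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\eps=\varepsilon
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Constants in Ramsey and Tur\'an thresholds]{The constants in the Ramsey and Tur\'an thresholds of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

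\begin{abstract}
The thresholds for Ramsey's and Tur\'an's theorems in $G(n,p)$ are known up to constant factors. We determine these constants asymptotically for a large class of graphs. Let $H$ be strictly $2$-balanced with $k$ edges. If $H$ is $r$-common, then $G(n,p)$ becomes Ramsey for $H$ in $r$ colours when the ratio of copies of $H$ to edges is $r^{k-1}\ln r-O(\ln r)$, with an absolute implied constant. The lower bound needs no commonness. For the triangle and two colours the threshold lies between $2.12/\sqrt n$ and $2.69/\sqrt n$. We prove a corresponding result for the Tur\'an problem for Sidorenko graphs. The main tool is a theorem which converts approximate colourings of a random graph into exact ones.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\to(H)_r$ if every $r$-colouring of the edges of $G$ contains a monochromatic copy of $H$. We write $\ex(G,H)$ for the largest number of edges in an $H$-free subgraph of $G$. For a graph $H$ containing a cycle let
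\[
m_2(H)=\max\Big\{\frac{e(J)-1}{v(J)-2}\colon J\subseteq H,\ v(J)\ge3\Big\}.
\]
R\"odl and Ruci\'nski~\cite{RR93,RR95} proved that there are constants $0<c<C$ such that the property $G(n,p)\to(H)_r$ asymptotically almost surely (a.a.s.) fails for $p\le cn^{-1/m_2(H)}$ and holds for $p\ge Cn^{-1/m_2(H)}$. Schacht~\cite{Sch} and Conlon and Gowers~\cite{CG} proved the analogous theorem for Tur\'an's problem. In both theorems the constants $c$ and $C$ come from unrelated arguments and are far apart.

For many $H$ the Ramsey threshold is known to be sharp. This was shown for the triangle and two colours by Friedgut, R\"odl, Ruci\'nski, and Tetali~\cite{FRRT}, and it was extended by Schacht and Schulenburg~\cite{SS} and by Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS}. These theorems do not say where between $c$ and $C$ the transition occurs.

There is a natural guess. The copies of $H$ form a $k$-uniform hypergraph on the edge set of $G(n,p)$, where $k=e(H)$, and we are asking whether this hypergraph is $r$-colourable. A uniformly random $k$-uniform hypergraph with $N$ vertices and $\alpha N$ edges stops being $r$-colourable at $\alpha\approx r^{k-1}\ln r$, by results of Achlioptas and Moore~\cite{AM}, Achlioptas and Naor~\cite{AN}, and Dyer, Frieze, and Greenhill~\cite{DFG}. We show that this value is a lower bound for the Ramsey threshold of every strictly $2$-balanced graph. We also show that it is the correct value whenever random colourings of $K_n$ asymptotically minimise the number of monochromatic copies of~$H$.

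The proofs for random hypergraphs compute a second moment up to a constant factor. Copies of $H$ are strongly dependent, and we can control the corresponding moments only up to factors $e^{o(N)}$. This yields colourings of all but $o(N)$ edges, which says nothing about the Ramsey property, even where the threshold is known to be sharp. Our main technical result, Theorem~\ref{thm:main}, removes the exceptional edges.

We do not prove that the threshold constant of a fixed graph converges as $n\to\infty$. For the triangle this is Problem~2.4 in Conlon's survey~\cite{Con26}.

\section{New results}\label{sec:results}

Throughout, $H$ is \emph{strictly $2$-balanced}, that is, it contains a cycle and the maximum defining $m_2(H)$ is attained only by $J=H$. We put $v=v(H)$, $k=e(H)$, and $m=m_2(H)>1$. For $\alpha>0$ let
\[
p_\alpha=\Big(\frac{\alpha|\Aut(H)|}{2}\Big)^{1/(k-1)}n^{-1/m}.
\]
For $p=p_\alpha$ the random graph a.a.s.\ has $(1+o(1))N$ edges and $(\alpha+o(1))N$ copies of $H$, where $N=pn^2/2$.

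\subsection{Ramsey properties}
Let $\mu_r(H)$ be the limit, as $n\to\infty$, of the smallest proportion of monochromatic copies of $H$ in an $r$-colouring of $K_n$. Then $0<\mu_r(H)\le r^{1-k}$, and $H$ is \emph{$r$-common} if equality holds. For a probability vector $x$ on $[r]$ set
\[
\operatorname{KL}(x)=\sum_i x_i\ln(rx_i),\qquad q_j(x)=\frac{r^{j-1}\sum_ix_i^j-1}{(r^{j-1}-1)^2},
\]
and let $\alpha_*(k,r)$ be the infimum of $\operatorname{KL}(x)/q_k(x)$ over all non-uniform $x$.

\begin{theorem}\label{thm:Ram}
For every strictly $2$-balanced graph $H$ and every $r\ge2$ we have
\[
\lim_{n\to\infty}\PP\big(G(n,p_\alpha)\to(H)_r\big)=
\begin{cases}
0,&\text{if }\alpha<\alpha_*(k,r),\\[3pt]
1,&\text{if }\alpha>\dfrac{\ln r}{-\ln(1-\mu_r(H))}.
\end{cases}
\]
In the second case a.a.s.\ every $r$-colouring has $\Omega(N)$ monochromatic copies of $H$.
\end{theorem}

For common graphs the two bounds agree up to a factor $1+O(r^{1-k})$.

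\begin{corollary}\label{cor:common}
There is an absolute constant $C$ such that for every strictly $2$-balanced, $r$-common graph $H$ we have
\[
\lim_{n\to\infty}\PP\big(G(n,p_\alpha)\to(H)_r\big)=
\begin{cases}
0,&\text{if }\alpha\le(r^{k-1}-2)\ln r-C,\\
1,&\text{if }\alpha\ge r^{k-1}\ln r.
\end{cases}
\]
The $0$-statement holds for every strictly $2$-balanced graph.
\end{corollary}

For $r=2$ this covers all cycles~\cite{Goo,Sid89}. For every $r$ it covers the strictly $2$-balanced \emph{Sidorenko graphs}. These are the graphs whose homomorphism density in every graphon of edge density $s$ is at least $s^k$. They include the even cycles and the graphs $K_{s,t}$ with $s,t\ge2$ (see~\cite{Sid93}). The bounds are close already for the smallest graphs.

\begin{corollary}\label{cor:small}
The property $G(n,cn^{-1/2})\to(K_3)_2$ a.a.s.\ fails for $c\le2.12$ and a.a.s.\ holds for $c\ge2.69$. The property $G(n,cn^{-2/3})\to(C_4)_2$ a.a.s.\ fails for $c\le2.53$ and a.a.s.\ holds for $c\ge2.75$.
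\end{corollary}

Large cliques are not common. Conlon~\cite{Con12} proved that $\mu_2(K_t)\ge 2.2^{-t^2}$ for large $t$. Theorem~\ref{thm:Ram} therefore places the two-colour threshold of $K_t$ between $(2-o_t(1))n^{-2/(t+1)}$ and $5n^{-2/(t+1)}$ for large $t$.

\subsection{Tur\'an properties}
Our second theorem determines the constants in the random Tur\'an theorem~\cite{CG,Sch} for Sidorenko graphs, up to a factor which tends to $1$ as $\eps\to0$.

\begin{theorem}\label{thm:Tur}
For every strictly $2$-balanced Sidorenko graph $H$ and every $\eps\in(0,1/e)$ the random graph $G=G(n,p_\alpha)$ satisfies
\[
\lim_{n\to\infty}\PP\big(\ex(G,H)\le\eps e(G)\big)=
\begin{cases}
0,&\text{if }\alpha<(1-\eps)^k\eps^{1-k}\big(\ln\frac1\eps-1\big),\\[2pt]
1,&\text{if }\alpha>\eps^{1-k}\big(\ln\frac1\eps+1\big).
\end{cases}
\]
\end{theorem}

We prove the main technical result in Section~\ref{sec:main} and deduce these statements in Section~\ref{sec:proofs}.

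\section{Main technical result}\label{sec:main}

The main result says that $G(n,p)$ can be coloured exactly, provided that a slightly denser random graph can be coloured approximately while respecting a few randomly prescribed colours.

\begin{definition}
The marked random graph $G_a(n,p)$ is obtained from $G(n,p)$ by giving each edge, independently with probability $a$, a \emph{mark} chosen uniformly from $[r]$. In a marked graph $G$ a \emph{clause} is a copy of $H$ with at most one marked edge. A \emph{partial colouring} is a map $\sigma\colon E(G)\to\{0\}\cup[r]$ under which no clause is monochromatic in a colour from $[r]$. An edge $f$ is \emph{faulty} if $\sigma(f)=0$, or if $f$ has a mark different from $\sigma(f)$. The \emph{defect} $\dft(G)$ is the smallest number of faulty edges in a partial colouring.
\end{definition}

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\alpha_0>0$. Suppose that $\EE\dft(G_a(n,p_{\alpha_0}))=o(N)$ for every sufficiently small fixed $a>0$. Then for every $\alpha<\alpha_0$ a.a.s.\ $G(n,p_\alpha)\not\to(H)_r$.
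\end{theorem}

The proof reduces the defect in $O(\log n)$ stages, each of which uses up half of the marks. In this section $p=p_\alpha$ with $\alpha_0/2\le\alpha\le\alpha_0$, and $d=pn$. By strict balancedness we can fix $\kappa\in(0,1-1/m)$ such that
\begin{equation}\label{eq:bal}
n^{v-v(J)}p^{k-e(J)}=O(n^{-\kappa})\qquad\text{for all }J\subsetneq H\text{ with }v(J)\ge3.
\end{equation}
We set $Q=\lceil41/\kappa\rceil$.

In one stage we fix a set $W$ of $\lceil an\rceil$ vertices and a small number $b>0$, and we declare some marks to be \emph{soft}. The \emph{price} of a faulty edge $f$ is
\[
\begin{cases}
b^3,&\text{if $f$ meets $W$},\\
b,&\text{if $f$ avoids $W$, has a soft mark, and $\sigma(f)\ne0$},\\
1,&\text{otherwise}.
\end{cases}
\]
The \emph{cost} of $\sigma$ is the total price of its faulty edges, and $\opt(G)$ is the minimum cost. The \emph{gain} of an edge $f$ in $G$ is $\opt(G)-\opt(G-f)$. It lies in $[0,1]$, and it is at most $b^3$ if $f$ meets $W$. An edge which is faulty at price $1$ in an optimal partial colouring has gain~$1$.

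\begin{lemma}\label{lem:main}
There are constants $D$, $C_1$, $a_0>0$, and $n_0$ such that the following holds for $n\ge n_0$, $a\le a_0$, and $b=a^{4kD}\ge n^{-\kappa/10}$. Suppose that $G=G_a(n,p)$ satisfies $\EE\dft(G)\le b^7N$. Let either all marks be soft, or each mark be soft independently with probability $1/2$.

Then for every pair $e_0$, conditionally on $e_0\in G$, the following holds with probability at least $1-b^Q$. If $e_0$ has gain $1$ in $G$, then it has gain at least $1/2$ in some subgraph of $G$ with at most $C_1$ edges.
\end{lemma}

\subsection{Tools}
Let $Y$ be a function of the states of $M$ pairs in $G_a(n,p)$ which changes by at most $1$ when one state changes. The increments of its Doob martingale have conditional variance at most $p$, so Freedman's inequality~\cite{Fre} gives
\begin{equation}\label{eq:conc}
\PP(|Y-\EE Y|\ge x)\le2\exp\Big(-\frac{x^2}{2pM+2x}\Big).
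\end{equation}
This applies to $\dft$ and to $\opt$.

For a pair $g$ let $Y_g$ count the pairs $(C,f)$ where $C$ is a copy of $H$ in $K_n$ containing $g$ and $f\neq g$, and all other edges of $C$ lie in $G(n,p)$. This polynomial has mean $O(1/p)$. By~\eqref{eq:bal}, its derivatives of positive order have mean $O(n^{-\kappa}/p)$. The Kim--Vu inequality~\cite{KV} therefore shows that, with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:KV}
Y_g=O(1/p)\qquad\text{for all }g.
\end{equation}

The $2$-density of a graph containing a cycle is attained inside a block, so $H$ is $2$-connected. We say that a copy $C$ of $H$ is \emph{glued} to a graph $U$ if they share exactly two vertices and the edge between them. That edge is the \emph{root} of $C$. The next lemma and the notion of a chain are adapted from Nenadov and Steger~\cite{NS}.

\begin{lemma}\label{lem:glue}
If $C$ is glued to $U$, then $C$ is the only copy of $H$ in $U\cup C$ which is not contained in $U$.
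\end{lemma}
\begin{proof}
Another such copy $C'$ has $x\ge1$ vertices outside $U$ and a vertex outside $C$. Being $2$-connected, it contains both ends of the root. Deleting the $x$ vertices from $C'$ therefore leaves a graph $J$ with at least three vertices. The deleted edges and the root form a subgraph of $C$ on $x+2$ vertices, so at most $mx$ edges were deleted. Hence $e(J)-1\ge m(v(J)-2)$, which contradicts strict balancedness.
\end{proof}

A \emph{chain} of length $\ell$ from $e_0$ consists of $C_0=e_0$, copies $C_1,\dots,C_\ell$ of $H$, and indices $\beta(1)\le\dots\le\beta(\ell)$ with $0\le\beta(i)<i$. We require that each \emph{step} $C_i$ shares an edge with its \emph{anchor} $C_{\beta(i)}$ and has an edge outside $U_{i-1}=C_0\cup\dots\cup C_{i-1}$. The vertices and edges of $C_i$ outside $U_{i-1}$ are \emph{new}. The step is \emph{regular} if $C_i$ is glued to $U_{i-1}$, and \emph{degenerate} otherwise.

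Fix $C_0,\dots,C_{i-1}$ and the anchor, and sum $p^{\#\text{new edges}}$ over the choices of $C_i$. The regular choices contribute $O(1)$. By~\eqref{eq:bal}, the degenerate choices contribute $O(i^vn^{-\kappa})$.

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $e_0$ has positive gain in a subgraph $F$ with at most $C_1$ edges. Breadth-first search gives a chain whose union $U$ consists of all edges linked to $e_0$ through copies of $H$ in $F$. Then $\opt(U)>0$. If all steps were regular, they would be the only copies of $H$ in $U$, by Lemma~\ref{lem:glue}. Since $k\ge3$, each clause would have an unmarked new edge, which we could colour differently from its root. This would give $\opt(U)=0$. Hence the chain has a degenerate step. Given $e_0\in G$, such an $F$ therefore exists with probability $O(n^{-\kappa})$.

Apply Lemma~\ref{lem:main} with each mark soft with probability $1/2$. In an optimal partial colouring the expected number of faulty edges of price $1$ is at most $(b^Q+O(n^{-\kappa}))N\le b^8N$. Now delete $W$ and all edges with a soft mark. What remains is $G_{a'}(n',p')$ with
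\[
n'=n-\lceil an\rceil,\qquad p'=(1-a/2)p,\qquad a'=a/(2-a).
\]
Its expected defect is at most $b^8N$. For small $a$ this is at most $(b')^7N'$, where $b'$ and $N'$ are the new values of $b$ and $N$. So the hypothesis of the lemma holds again.

Start from $p_{\alpha_0}$ and a small constant $a$, and iterate until $b\le n^{-\kappa/20}$ for the first time. The values of $a$ decrease geometrically. Hence in total $n$ and $p$ decrease by factors which are arbitrarily close to $1$ if the initial $a$ is small.

Apply the lemma once more, now with all marks soft. Since $Nb^Q=o(1)$, a.a.s.\ its conclusion holds for all edges. A graph $F\not\to(H)_r$ with at most $C_1$ edges now has $\opt(F)\le C_1b<1/2$.

Moreover, a.a.s.\ $G$ has no subgraph $F\to(H)_r$ with at most $C_1$ edges. Such a subgraph would survive with constant probability if we reduced $p$ by any constant factor, contrary to the $0$-statement of R\"odl and Ruci\'nski.

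Thus a.a.s.\ no edge has gain $1$, and an optimal partial colouring gives a proper $r$-colouring of the unmarked edges avoiding $W$. The theorem follows because the Ramsey property is monotone in $n$ and $p$.\qed

\subsection{Proof of Lemma~\ref{lem:main}}

\subsubsection*{Overview}
Starting at $e_0$, we delete nearby edges of small gain. Either this isolates a bounded subgraph, or we find $K$ pendant copies of $H$, each of which increases $\opt$ in the presence of the others. We then resample the positions of these copies. A pendant copy is harmless if a few neighbouring edges have suitable colours. Requesting those colours by soft marks changes the distribution in a controlled way, and near-optimal colourings respect almost all soft marks. Consequently only an $O(a^K)$ proportion of the positions can be harmful.

\subsubsection*{Constants}
We choose $D$, $t_0$, $K$, $a_0$, and $n_0$ in this order, and set
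\[
s=\lceil\ln(1/a)\rceil,\qquad L=8D,\qquad t=2K,\qquad \lambda=a^{2kD}.
\]
For small $a$ we have $b<\lambda\le3^{-kDs}/2$. Implied constants never depend on $a$ or $n$.

Call a step of a chain \emph{flawed} if it is degenerate, has a marked new edge, or has a new vertex in $W$. For $\ell=O(\log n)$, given $e_0\in G$, the expected number of chains of length $\ell$ from $e_0$ in $G$ with at least $j$ flawed steps is at most
\begin{equation}\label{eq:chains}
C_0^\ell a^j,
\end{equation}
where $C_0$ depends only on $H$ and $\alpha_0$. Indeed, there are at most $4^\ell$ sequences $\beta$ and at most $2^\ell$ sets of flawed steps. Each step contributes $O(1)$, and each flawed step contributes $O(a)$.

\begin{claim}\label{cl:chains}
Given $e_0\in G$, with probability at least $1-b^Q/2$ the chains from $e_0$ in $G$ satisfy the following.
\begin{enumerate}
\item[(i)] Every chain of length at most $4D^2s$ has at most $t_0$ flawed steps.
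\item[(ii)] For $s\le x\le4Ds$, every chain with at most $x$ anchors has length less than $Dx$.
\end{enumerate}
\end{claim}
\begin{proof}
By~\eqref{eq:chains}, (i) fails with probability at most $b^Q/4$ if $t_0$ is large in terms of $D$.

Suppose that (i) holds and that some chain of length $Dx$ has at most $x$ anchors. At least $Dx/2$ of its steps are regular and are not anchors. They form at most $3x$ runs of consecutive steps with a common anchor. Permuting steps within runs produces at least $(D/6e)^{Dx/2}$ different chains. By Markov's inequality this event has probability at most $(C_0\sqrt{6e/D})^{Dx}$. For large $D$ the sum of these bounds over $x\ge s$ is at most $b^Q/4$.
\end{proof}

\subsubsection*{Critical tuples}
A \emph{frame} consists of the union $U$ of a chain from $e_0$ of length less than $Ds$, a set $Z\subseteq E(U)$, and edges $e_1,\dots,e_K$ of $U-Z$ which avoid $W$. The edges $e_i$ need not be distinct. Let $G'$ be a marked graph which contains $U-Z$ and no edge of $Z$.

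A \emph{placement} at $e_i$ is a copy $P$ of $H$ in $K_n$ containing $e_i$. For each placement fix a non-constant colouring $\chi$ of $P-e_i$ with colours from $[r]$. The \emph{demands} of $P$ are defined as follows. For every $f\in P-e_i$ and every copy $C\ni f$ with $C-f\subseteq G'-E(U)$, select an edge $g\in C-f$ by a fixed rule which ignores the marks. If $f$ meets $e_i$ in a vertex, the rule selects an edge at that vertex; this is possible since $H$ has minimum degree at least $2$. We demand that $g$ has colour $\chi(f)+1$ modulo $r$.

If~\eqref{eq:KV} holds for $G'-E(U)$, then a uniformly random placement $P$ at $e_i$ satisfies
\begin{equation}\label{eq:load}
\PP(P\text{ makes a demand on }g)=
\begin{cases}
O(1/d),&\text{if $g$ meets $e_i$},\\
O(1/N),&\text{otherwise}.
\end{cases}
\end{equation}
This is because a given pair $f\ne e_i$ lies in $P$ with probability $O(1/n)$ if it meets $e_i$, and with probability $O(1/n^2)$ otherwise.

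Let $G''\supseteq G'$. We call $P$ \emph{usable} in $G''$ if it makes at most $L$ demands, these are on distinct edges avoiding $W$, no copy of $H$ in $G''$ contains two of these edges, and the copies in $G''$ through them cover at most $1/a$ edges. A usable $P$ is \emph{clean} if neither these edges nor these copies carry a mark.

Given placements $P_i$ at $e_i$ and $I\subseteq[K]$, let $G_I$ be obtained from $G'$ by adding the edges of $P_i-e_i$, unmarked, for $i\in I$. The tuple $(P_1,\dots,P_K)$ is \emph{critical} for $G'$ if the edge sets $P_i-e_i$ are disjoint from each other and from $G'\cup U$, and for every $I\subsetneq[K]$:
\begin{enumerate}
\item[(a)] the placements $P_i$ with $i\notin I$ are clean in $G_I$;
\item[(b)] every partial colouring of $G_I$ which meets all their demands costs at least $\opt(G_I)+\lambda$.
\end{enumerate}

\begin{claim}\label{cl:explore}
Suppose that {\rm(i)} and {\rm(ii)} hold and that $e_0$ has gain $1$ in $G$. Then either $e_0$ has gain at least $1/2$ in a subgraph with at most $C_1$ edges, or there are a frame with $U\subseteq G$, a graph $G'$, and a tuple critical for $G'$ such that $G-Z=G_{[K]}$.
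\end{claim}
\begin{proof}
We \emph{test} edges one at a time, counting $e_0$ as the $0$th. The $i$th tested edge is \emph{kept} if its gain in the current graph is at least $3^{-i}$, and it is deleted otherwise. Later deletions decrease $\opt$ by at most $3^{-i}/2$ in total. So a kept $i$th edge has gain at least $3^{-i}/2$ at all later times.

We build a chain in rounds, the first of which has anchor $C_0=e_0$. In a round with anchor $C$, as long as the current graph has a copy of $H$ which shares an edge with $C$ and contains an untested edge, we append this copy and test its untested edges. The next anchor is the first step which has a kept new edge and has not yet had a round. We stop if there is no such step, or after $s$ rounds. By (ii) the chain has length less than $Ds$. Hence all kept edges have gain at least $\lambda$. In particular they avoid $W$, and each unmarked kept edge lies in at least two copies of $H$ in the current graph.

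Call a round other than the first \emph{good} if its anchor $C$ and all its steps are unflawed, and no step after $C$ and before this round contains a new vertex of $C$. If there is such a step, then the first one is degenerate, because the old vertices of a regular step lie in its anchor. Thus all but $t_1=1+(v+2)t_0$ rounds are good.

Consider the end of a good round with anchor $C$, and a kept new edge $f$ of $C$. Every copy through $f$ in the current graph consists of kept edges. By Lemma~\ref{lem:glue} it is either $C$ or a step of this round with root $f$. If all edges of $C$ are kept, then each of its $k-1\ge2$ new edges is the root of such a step. Otherwise $f$ is the root of two such steps. So every good round appends at least two regular steps all of whose edges are kept. After $x$ rounds, at least $x-2t_1$ steps of this kind have not had a round.

If we run out of anchors, there have therefore been at most $2t_1$ rounds. The kept edges then form a graph $F$ with at most $C_1=2kt_1$ edges, and every copy of $H$ in the current graph which shares an edge with $F$ lies in $F$. Thus $e_0$ has gain at least $1/2$ in $F$.

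Otherwise let $Z$ be the set of deleted edges. Select $\lceil s/2\rceil$ regular steps which have not had a round and all of whose edges are kept. Extend the chain inside $G-Z$, without further deletions, by one round for each selected step in order of appearance. By (ii) the length stays below $2Ds$, so at least $s/4$ of these rounds append at most $L$ steps. Then perform one further round for each step just appended. The length stays below $4D^2s$.

The \emph{branch} of a selected step consists of that step and its descendants under the anchor relation. As before, the first step outside a branch which contains one of its new vertices is degenerate. Hence all but $(v+1)t_0$ branches have no flawed step and have no new vertex in a step outside the branch. For small $a$ we find $K$ such branches whose initial steps $P_1,\dots,P_K$ have at most $L$ children each. Let $e_i$ be the root of $P_i$. Let $U$ be the union of the chain from the first $s$ rounds with the steps $P_i$ omitted. Let $G'$ be $G-Z$ without the edge sets $P_i-e_i$.

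By Lemma~\ref{lem:glue}, the only copies of $H$ in $G-Z$ through a new edge of $P_i$, or through a new edge of one of its children, are steps of its branch. So the demands of $P_i$ arise from its children, one from each, and (a) follows.

A partial colouring of $G_I$ which meets the demands of all $P_i$ with $i\notin I$ extends to $G_{[K]}$ at no extra cost, by using the colourings $\chi$. Each such $P_i$ has a new edge of gain at least $\lambda$ in $G_{[K]}$. Hence $\opt(G_{[K]})\ge\opt(G_I)+\lambda$, which gives (b).
\end{proof}

In view of~\eqref{eq:load}, we need to control the faulty edges at individual vertices. This is the purpose of the set $W$.

\begin{claim}\label{cl:vertex}
Let $u\notin W$. With probability $1-O(b^t)$ the unconditioned random graph $G$ satisfies
\[
\opt(G)\le2b^7N\qquad\text{and}\qquad\opt(G)-\opt(G-u)\le b^2d.
\]
\end{claim}
\begin{proof}
Put $u_1=u$. Extend $G$ to a marked random graph $G^+$ with $t-1$ further vertices $u_2,\dots,u_t$, and compute prices in $G^+$ with respect to $W^+=W\cup\{u_1,\dots,u_t\}$. Let $G_i$ be the subgraph induced by $V(G-u)\cup\{u_i\}$, with prices computed with respect to $W$. So $G_1=G$.

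Given $G-u$, the variables $\opt(G_i)$ have the same distribution. By~\eqref{eq:conc}, with probability $1-n^{-\omega(1)}$ they differ from each other by at most $b^2d/2$, all $u_i$ have degree at most $2d$, and $\dft(G)\le\dft(G^+)\le2b^7N$.

Choose an optimal partial colouring $\sigma$ of $G^+$ uniformly at random. If $\dft(G^+)\le2b^7N$, then $\sigma$ has at most $2b^4N$ faulty edges. Then at most $8b^2n\le b|W^+|$ vertices lie in more than $b^2d/4$ faulty edges. The distribution of $(G^+,\sigma)$ is invariant under permutations of $W^+$. So with probability $1-O(b^t)$ some $u_i$ lies in at most $b^2d/4$ faulty edges. Restricting $\sigma$ to $G_i$ gives
\[
\opt(G_i)\le\opt(G^+)+\frac{b^2d}4\le\opt(G-u)+2tdb^3+\frac{b^2d}4\le\opt(G-u)+\frac{b^2d}2,
\]
and the claim follows.
\end{proof}

\begin{claim}\label{cl:critical}
Fix a frame. Let $G'$ be distributed as $G$ conditioned on containing $U-Z$ and no edge of $Z$. Then independent uniform placements at $e_1,\dots,e_K$ are critical for $G'$ with probability $O(a^K)$.
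\end{claim}
\begin{proof}
Couple $G'$ with an unconditioned graph $G^\circ$ which agrees with it outside $E(U)$. Except with probability $O(a^t)$, the graph $G^\circ$ satisfies~\eqref{eq:KV} and satisfies Claim~\ref{cl:vertex} for all ends of $e_1,\dots,e_K$. We consider only these outcomes.

Every $G_I$ differs from $G^\circ$ in $O(s)$ pairs. So a partial colouring of $G_I$ of cost at most $\opt(G_I)+1$ has cost $O(b^7N)$ in total, and the edges at any end $u$ of an $e_i$ cost at most $\opt(G_I)+1-\opt(G_I-u)\le2b^2d$. Hence its set of faulty edges avoiding $W$ is \emph{sparse}, by which we mean that it has at most $bN$ edges in total and at most $3bd$ edges at each such $u$. This stays true after adding $tL$ further edges. By~\eqref{eq:load}, a random placement makes a demand on a given sparse set with probability $O(b)$.

Take $S=\lceil1/a\rceil$ independent placements at each $e_i$, indexed by $[K]\times[S]$. They form $S^K$ tuples, which we view as $K$-sets of indices. If more than $K!(2t)^K$ of them are critical, then by the Erd\H os--Rado lemma~\cite{ER} some $2t+1$ critical tuples form a sunflower. There are $O(a^{-K})$ possible kernels, and we show that each occurs with probability $O(a^t)$. The probability in the claim is then at most $K!(2t)^KS^{-K}+O(a^{t-K})=O(a^K)$.

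Fix a kernel, with coordinate set $I\subsetneq[K]$. Condition on its placements and on the underlying unmarked graph of $G'$. Go through the indices in $([K]\setminus I)\times[S]$ in a fixed order. Below, usable and clean refer to $G_I$.

Call a usable index \emph{crowded} if one of its demanded edges equals, or shares a copy of $H$ in $G_I$ with, a demanded edge of an earlier usable index. By~\eqref{eq:load}, this has conditional probability $O(a^{-2}/d)\le a^2$ for each index. So there are $t$ or more crowded indices with probability $O(a^t)$.

Now process the clean, uncrowded indices in order. \emph{Accept} an index if imposing its demands, in addition to those already accepted, raises the minimum cost by at most $tLb$. Otherwise \emph{reject} it. The total increase is at most $KStLb<\lambda$. If fewer than $t$ indices are crowded and fewer than $t$ are rejected, then by (a) some petal of the sunflower is accepted entirely. This contradicts (b).

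It remains to bound the probability that fewer than $t$ indices are crowded and at least $t$ are rejected. Fix the set of crowded indices and the first $t$ rejected indices $i_1,\dots,i_t$. There are $O(a^{-2t})$ choices. Fix also the placements at all indices other than $i_1,\dots,i_t$.

Let $y$ be the configuration of marks. Obtain $y'$ from $y$ by turning the demands of $i_1,\dots,i_t$ into soft marks. For given placements the map $y\mapsto y'$ is injective, and
\[
\PP(y)\le(2r/a)^{tL}\,\PP(y').
\]
The indices $i_h$ are clean and uncrowded. Therefore $y$ and $y'$ define the same clauses, and the other uncrowded indices are clean for $y$ exactly when they are clean for $y'$. In particular, the set of demands accepted before $i_h$ is determined by $y'$ and the data we have fixed.

Among the partial colourings meeting those demands choose $\sigma_h$, by a fixed rule, to have minimum cost for $y'$. Let $X_h$ be its set of faulty edges for $y'$ which avoid $W$. Then $X_h$ is determined by $y'$ and the fixed data.

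Passing from $y$ to $y'$ increases every cost by an amount in $[0,tLb]$. So for $y$ the cost of $\sigma_h$ is within $tLb$ of the constrained minimum. As $i_h$ was rejected, $\sigma_h$ fails one of its demands, and the corresponding edge lies in $X_h$. Moreover, $\sigma_h$ costs at most $\opt(G_I)+1$ for $y$, so $X_h$ is sparse.

For fixed $y'$ with all $X_h$ sparse, the independent placements at $i_1,\dots,i_t$ make demands on $X_1,\dots,X_t$, respectively, with probability $O(b^t)$. Summing over $y'$ and the choices of indices gives the bound
\[
O\big(a^{-2t}\cdot a^{-tL}\cdot b^t\big)=O(a^t),
\]
since $b\le a^{L+3}$.
\end{proof}

We can now finish the proof. Fix a frame and condition on $U\subseteq G$. There are $O(n^{K(v-2)})$ tuples of placements. Changing the $K(k-1)$ non-root pairs of a tuple from absent to present and unmarked multiplies the probability of a marked graph by at most $(p/(1-p))^{K(k-1)}$. Since $n^{v-2}p^{k-1}=O(1)$, Claim~\ref{cl:critical} shows that the second alternative of Claim~\ref{cl:explore} occurs with this frame with probability $O(a^K)$.

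By~\eqref{eq:chains}, the expected number of frames with $U\subseteq G$, given $e_0\in G$, is $O(s^Ka^{-C_2})$, where $C_2$ does not depend on $K$. For $K\ge C_2+4kDQ+1$ and small $a_0$, the second alternative thus has probability at most $b^Q/2$. Together with Claim~\ref{cl:chains} this proves Lemma~\ref{lem:main}.\qed

\section{Proof of the new results}\label{sec:proofs}

We need first and second moments up to factors $e^{o(N)}$. Estimates of this precision at $p=\Theta(n^{-1/m})$ were obtained for lower tails by Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} and by Kwan and Pham~\cite{KP}. Proposition~\ref{prop:upper} expresses the same trade-off between entropy and a Poisson term as~\cite{KP}. We need several edge labels and weights larger than $1$, so we give a proof.

\subsection{Poisson statistics}
Let $p=p_\alpha$. Norms and inner products of functions on pairs refer to the uniform measure, and $\cut{g}=\max_{A,B\subseteq[n]}|\langle g,\one_{A\times B}\rangle|$. We use the weak regularity lemma for bounded functions. We also use the dense counting lemma, which says that densities of a fixed graph in bounded edge weights are Lipschitz in the cut norm. For both see~\cite{Lov}.

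Let the edges of a graph $\Gamma$ on $[n]$ be labelled by a finite set $\Sigma$. Let $g_x$ be $1/p$ times the indicator of the edges with label $x$. For a pair $f$ and a multiset $z$ of $k-1$ labels, let $X_z(f)$ count the copies of $H$ through $f$ whose other edges lie in $\Gamma$ and carry the labels $z$. This is a polynomial in $(g_x)$. Let $\Lambda^w_z(f)$ be the same polynomial evaluated at non-negative functions $w=(w_x)$.

Let $\Phi$ be a function of the count vector $(X_z)_z$ which is constant once $\sum_zX_z$ exceeds some bound. Let $\bar\Phi(\Lambda)$ be its expectation at independent Poisson variables with means $(\Lambda_z)_z$.

\begin{lemma}\label{lem:Poisson}
For every constant $C$ there is a class of \emph{tame} graphs on $[n]$, closed under taking subgraphs and a.a.s.\ containing $G(n,Cp)$, with the following properties. They hold for all fixed $\Sigma$ and $\Phi$, uniformly over labelled tame graphs.
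\begin{enumerate}
\item[(i)] There are functions $0\le w^\circ_x\le C$ with $\cut{g_x-w_x^\circ}=o(1)$.
\item[(ii)] If $0\le w_x\le1$ and $\cut{g_x-w_x}\le\delta$ for all $x$, then $\Phi(X)-\bar\Phi(\Lambda^w)=h_1+h_2$, where
\[
\cut{h_1}=o(1),\qquad\cut{h_2}\le O(\delta)+o(1),\qquad\|h_2\|_2^2\le O(\delta)+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be the indicator of $G(n,Cp)$ divided by $Cp$. Let $F$ be a fixed graph whose subgraphs on at least three vertices all have $2$-density less than $m$. For functions $(g_e)_{e\in F}$ on ordered pairs let $t_F(g)$ be the average of $\prod_eg_e$ over all injections $V(F)\to[n]$. Following the approach of Conlon and Gowers~\cite{CG}, we first show that a.a.s.
\begin{equation}\label{eq:model}
\parbox{0.82\textwidth}{for all $0\le g_e\le\nu$ there are $0\le w_e\le1$ such that $\cut{g_e-w_e}=o(1)$ and $t_F(g)=t_F(w)+o(1)$.}
\end{equation}

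Put $\tilde p=p/\log^2n$. For $e\in F$ and sets $A_{e'}$ of ordered pairs, $e'\ne e$, let $\phi_A$ be the density of $F-e$, rooted at the ends of $e$, in the functions $\one_{A_{e'}}/\tilde p$. Let $\cF$ consist of the indicators of cuts and of the functions $\min\{\phi_A,2\}$ with all $|A_{e'}|\le2\tilde pn^2$. Then $|\cF|=e^{o(N)}$. By Bernstein's inequality, a.a.s.\ $\nu-1$ has inner product $o(1)$ with every product of boundedly many members of $\cF$. Under this condition the dense model theorem~\cite{Gow,RTTV} gives, for every $0\le g\le\nu$, a function $0\le w\le1$ with $\langle g-w,\phi\rangle=o(1)$ for all $\phi\in\cF$.

Replace the $g_e$ by their models one at a time. When $g_e$ is replaced, each of the other functions $h_{e'}$ is bounded by $\nu$ or by $1$. Include each ordered pair in $A_{e'}$ independently with probability $\tilde ph_{e'}$. By multilinearity the change in $t_F$ equals $\EE_A\langle g_e-w_e,\phi_A\rangle$. The sets $A_{e'}$ are too large with probability $n^{-\omega(1)}$. So the change has absolute value at most
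\[
o(1)+\EE_A\langle\nu+1,\phi_A\one_{\phi_A>2}\rangle.
\]
The last term only increases if every $h_{e'}$ is replaced by its bound $\nu$ or $1$. After this replacement, average also over $\nu$. At a fixed pair, $\phi_A$ is independent of the value of $\nu$ there, has mean $1$, and has variance $o(1)$ by the assumption on $F$. So the term has expectation $o(1)$, and Markov's inequality gives~\eqref{eq:model}. The case $F=K_2$ gives (i) after symmetrising.

The joint factorial moments of $(X_z(f))_z$ over $f$ in a cut count tuples of distinct copies through $f$. If two copies in a tuple share a vertex outside $f$, then by Lemma~\ref{lem:glue} their union contains a chain from $f$ with a degenerate step. A.a.s.\ such tuples contribute $o(1)$.

The other tuples are embeddings of graphs $F$ obtained by gluing copies of $H$ along one edge and then deleting that edge. A subgraph $J\subseteq F$ containing both ends of the deleted edge has $e(J)\le m(v(J)-2)$. The blocks of any other subgraph are proper subgraphs of $H$. So~\eqref{eq:model} applies to $F$. By the dense counting lemma we may use the models $w^\circ$ in it, absorbing the indicators of the cut into the edge functions.

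Hence on every cut the factorial moments agree, up to $o(1)$, with those of Poisson vectors with the bounded means $\Lambda^{w^\circ}(f)$. By the method of moments, $h_1=\Phi(X)-\bar\Phi(\Lambda^{w^\circ})$ has cut norm $o(1)$. We define the tame graphs as the subgraphs of graphs satisfying the above estimates, letting the errors tend to $0$ and the number of graphs $F$ tend to infinity slowly.

Finally, apply the dense counting lemma to $H-e$ and to two such graphs joined at the roots. It shows that both the cut norm and the squared $L^2$-norm of $\Lambda_z^{w^\circ}-\Lambda_z^w$ are at most $O(\delta)+o(1)$. As $\bar\Phi$ is smooth, the $L^2$-bound on $h_2=\bar\Phi(\Lambda^{w^\circ})-\bar\Phi(\Lambda^w)$ follows. Since $\bar\Phi$ is entire, the cut norm bound follows by applying the dense counting lemma to each monomial of its power series.
\end{proof}

\subsection{Moment estimates}
We treat $N$ as an integer. Let $f_1,\dots,f_N$ be independent uniform pairs, and let $\Gamma_j$ be the graph formed by the first $j$ of them. We can couple $\Gamma_N$ with $G(n,p)$ so that they differ in $o(N)$ edges in expectation. Let $x_1,\dots,x_N$ be independent labels with a positive distribution $\pi$ on $\Sigma$. An edge carries the label of its first occurrence.

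Fix a symmetric function $\psi\colon\Sigma^k\to[0,\infty)$ and an integer $\Delta$. Let $X$ be the count vector of $\Gamma_{j-1}$. We set $\omega_j(f,x)=\prod_z\psi(x,z)^{X_z(f)}$ if $\sum_zX_z(f)\le\Delta$. Otherwise we set $\omega_j(f,x)=1$ and call $f$ \emph{heavy} at time $j$. Put
\[
\Psi=\prod_{j\le N}\omega_j(f_j,x_j).
\]

Let $\cA$ be a family of subsets of $\Sigma$ which includes $\Sigma$, and let $\eta_n\to0$. Let $\cE$ be the event that $\Gamma_N$ is tame and that, for all $j$ and all $A\in\cA$, the function $\sum_{x\in A}g_x$ of $\Gamma_j$ is within $\eta_n$ of the constant $\pi(A)j/N$ in cut norm. On $\cE$ only $o(N)$ pairs are repeated.

A \emph{profile} assigns to each pair $f$ a distribution $w(f)$ on $\Sigma$ which agrees with $\pi$ on every $A\in\cA$. With $C$ a uniform copy of $H$ in $K_n$ and $f$ a uniform pair, define
\[
\Xi(w)=\EE_C\sum_{x\in\Sigma^{E(C)}}(\psi(x)-1)\prod_{e\in C}w_{x_e}(e),\qquad
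I(w)=\EE_f\sum_xw_x(f)\ln\frac{w_x(f)}{\pi(x)}.
\]

\begin{proposition}\label{prop:upper}
Let $\gamma>0$ and let $\Delta$ be sufficiently large. For any constant in Lemma~\ref{lem:Poisson}, any $\eta_n\to0$, and all large $n$,
\[
\EE[\Psi\one_\cE]\le\exp\Big(N\sup_w\big(\alpha\Xi(w)-I(w)\big)+\gamma N\Big),
\]
where the supremum is over all profiles.
\end{proposition}
\begin{proof}
For non-negative $w$ with $\sum_xw_x\le1$ let $R_w(f,x)=\sum_z\Lambda^w_z(f)(\psi(x,z)-1)$. These functions are uniformly bounded. The derivative of $\alpha\Xi$ at $w$ in a bounded direction $u$ is $\EE_f\sum_xu_x(f)R_w(f,x)+o(1)$. At Poisson variables with means $\Lambda^w(f)$, the expression defining $\omega_j(f,x)$ has expectation at most $\exp(R_w(f,x)+\gamma/4)$, provided $\Delta$ is large.

Let $T$ be a large integer and $\delta=1/T$. Split $[N]$ into $T$ intervals of equal length, up to rounding. Consider an outcome in $\cE$. Apply Lemma~\ref{lem:Poisson}(i), with edges labelled by both their interval and their label, and then apply the weak regularity lemma. We obtain a partition of $[n]$ into boundedly many classes and profiles $u^1,\dots,u^T$, constant on pairs of classes, with the following property. For all $i$ and $x$, take $T/p$ times the indicator of the edges from interval $i$ with label $x$. This function is within $O(\delta)$ of $u_x^i$ in cut norm, and its average over pairs of classes is within $O(\delta)$ of $u^i_x$ in $L^1$.

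Here the definition of $\cE$ allows us to choose the $u^i$ to be profiles. After mixing with $\pi$ and rounding, we may assume that $u^i_x\ge\delta\pi(x)$ and that the vectors $u^i(f)$ lie in a fixed finite set. There are then $e^{O(n)}=e^{o(N)}$ possibilities for the partition and the profiles. Fix one, and let $\cE'$ be the set of outcomes assigned to it.

Put $w^i=(u^1+\dots+u^i)/T$. For $j$ in interval $i$ let
\[
\phi_j(f,x)=\frac{u^i_x(f)}{\pi(x)}\exp\big(-R_{w^{i-1}}(f,x)\big).
\]
This is bounded independently of $T$, and it is constant on pairs of classes. Suppose that the first $j-1$ labelled pairs are consistent with $\cE'$. Then $\Gamma_{j-1}$ is tame and its functions $g_x$ are within $O(\delta)$ of $w_x^{i-1}$ in cut norm. For large $T$, Lemma~\ref{lem:Poisson}(ii) gives
\[
\EE\big[\omega_j(f_j,x_j)\phi_j(f_j,x_j)\mid\text{past}\big]\le e^{\gamma/4}+O(\sqrt\delta)+o(1)\le e^{\gamma/2}.
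\]
Consequently $\EE[\Psi\one_{\cE'}\prod_j\phi_j(f_j,x_j)]\le e^{\gamma N/2}$. On the other hand, on $\cE'$ we have
\begin{align*}
\frac1N\sum_j\ln\phi_j(f_j,x_j)
&\ge\frac1T\sum_i\Big(I(u^i)-\EE_f\sum_xu_x^i(f)R_{w^{i-1}}(f,x)\Big)-O\big(\delta\ln\tfrac1\delta\big)\\
&\ge I(w^T)-\alpha\Xi(w^T)-\gamma/4.
\end{align*}
The second inequality uses the convexity of $I$ and Taylor's formula for $\Xi(w^i)-\Xi(w^{i-1})$. Since $w^T$ is a profile, summing over all $\cE'$ proves the proposition.
\end{proof}

Call $\psi$ \emph{balanced} if $\EE\,\psi(x,x_2,\dots,x_k)=1$ for every $x\in\Sigma$, where $x_2,\dots,x_k$ are independent with distribution $\pi$. The use of such weights goes back to Achlioptas and Peres~\cite{AP}.

\begin{proposition}\label{prop:lower}
Let $\psi$ be balanced, let $\cA$ consist of all subsets of $\Sigma$, and fix $\Delta$. If the constant in Lemma~\ref{lem:Poisson} is large enough and $\eta_n\to0$ slowly enough, then $\EE[\Psi\one_\cE]\ge e^{-o(N)}$.
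\end{proposition}
\begin{proof}
Let $Z_j$ be the conditional mean of $\omega_j(f_j,x_j)$ given the past. Consider the process in which step $j$ has density $\omega_j/Z_j$ with respect to the original law if $Z_j\ge1/2$, and has the original law otherwise. These densities are bounded. By rejection sampling, the resulting graph is a.a.s.\ contained in $G(n,Cp)$ for a suitable constant $C$. So a.a.s.\ it is tame, and a.a.s.\ only $o(N)$ pairs are repeated.

Let $\delta_j=\max_x\cut{g_x-\pi(x)j/N}$, computed in $\Gamma_j$. Since $\psi$ is balanced, the Poisson expectation of $\omega_j(f,x)$ equals $1$ whenever $w$ is a constant multiple of $\pi$. So Lemma~\ref{lem:Poisson}(ii) gives $\cut{\omega_j(\cdot,x)-1}\le O(\delta_{j-1})+o(1)$. By Azuma's inequality and a union bound over the $4^n$ cuts, a.a.s.
\[
\delta_j\le o(1)+\frac{O(1)}N\sum_{i<j}\delta_i\qquad\text{for all }j.
\]
Gr\"onwall's inequality yields $\max_j\delta_j=o(1)$. Thus in the modified process a.a.s.\ $\cE$ holds and all $Z_j$ are $1+o(1)$. On this event the modified law has density $\Psi/\prod_jZ_j=\Psi e^{o(N)}$, and the proposition follows.
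\end{proof}

We combine the two propositions as in Frieze's treatment of the independence number~\cite{Fri}. Suppose that some function of each label is declared \emph{visible}. In the \emph{doubled model} a label is a pair of labels which are conditionally independent given a common visible part. The weight is $\psi\otimes\psi$, and $\cA$ consists of the sets determined by one coordinate.

\begin{lemma}\label{lem:second}
Let $\psi$ be balanced, and suppose that $\alpha\Xi\le I$ for all profiles of the doubled model. Let $\delta>0$ and let $n$ be large. With probability at least $e^{-\delta N}$ over the pairs and the visible parts, the labels can be completed so that their frequencies are $\pi+o(1)$ and some $\delta N$ edges meet all copies of $H$ in $\Gamma_N$ on which $\psi=0$.
\end{lemma}
\begin{proof}
Let $Y$ be the conditional expectation of $\Psi\one_\cE$ given the pairs and the visible parts. Proposition~\ref{prop:lower} gives $\EE Y\ge e^{-o(N)}$. Proposition~\ref{prop:upper} for the doubled model gives $\EE Y^2\le e^{\gamma N}$. Hence $\PP(Y>0)\ge e^{-2\gamma N}$.

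If $Y>0$, then by Lemma~\ref{lem:Poisson}(ii) the proportion of heavy pairs is at most $k\alpha/\Delta+o(1)$ at all times. By Azuma's inequality, except with probability $e^{-8\gamma N}$, at most $(k\alpha/\Delta+3\sqrt\gamma)N$ of the $f_j$ are then heavy. If $\Psi>0$, the last edge of every copy with $\psi=0$ is heavy. It remains to take $\gamma$ small and $\Delta$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Ram}}

\subsubsection*{The $0$-statement}
Let $\alpha<\alpha_*(k,r)$. By Theorem~\ref{thm:main} it suffices to show that $\EE\dft(G_a(n,p_\alpha))=o(N)$ for all small $a$.

Take $\Sigma=\{*\}\cup[r]$ with $\pi(*)=a$ and $\pi$ uniform on $[r]$ otherwise. The symbol $*$ stands for a marked edge, and it is visible whether a label equals $*$. Let $j$ be the number of arguments of $\psi$ different from $*$. If $j\le k-2$, set $\psi=1$. Otherwise set $\psi=0$ if these $j$ arguments are all equal, and $\psi=(1-r^{1-j})^{-1}$ if they are not. This function is balanced.

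A profile of the doubled model gives mass $a$ to $(*,*)$. It gives mass $(1-a)x^c_{c'}(f)/r$ to $(c,c')\in[r]^2$, where $(x^c_{c'}(f))_{c,c'}$ is a doubly stochastic matrix with rows $x^c(f)$. Thus $I=(1-a)\EE_{f,c}\operatorname{KL}(x^c(f))$, with $c$ uniform in $[r]$.

Consider a copy whose unmarked edges form a set $E$ of size $j\in\{k-1,k\}$. The conditional mean of $\psi\otimes\psi-1$ on this copy is
\[
\frac{r^{-j}\sum_{c,c'}\prod_{e\in E}x^c_{c'}(e)-r^{2-2j}}{(1-r^{1-j})^2}\le\frac1j\sum_{e\in E}\EE_c\,q_j(x^c(e)),
\]
by the inequality of arithmetic and geometric means. Since $q_j\ge0$, we obtain
\[
\Xi\le(1-a)\,\EE_{f,c}\big[q_k(x^c(f))+ka\,q_{k-1}(x^c(f))\big].
\]
By definition $q_k\le\operatorname{KL}/\alpha_*(k,r)$, and by Pinsker's inequality $q_{k-1}=O(\operatorname{KL})$. Hence $\alpha\Xi\le I$ for small $a$.

Apply Lemma~\ref{lem:second}, and give each marked edge the colour of its mark. For every $\delta>0$, the marked graph $\Gamma_N$ then has defect at most $\delta N$ with probability at least $e^{-\delta N}$. Changing one pair or its mark changes the defect by at most $2$. So the bounded differences inequality gives $\EE\dft(\Gamma_N)=O(\sqrt\delta N)$. As $\delta$ is arbitrary, the expected defect is $o(N)$ for $\Gamma_N$, and hence for $G_a(n,p_\alpha)$.\qed

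\subsubsection*{The $1$-statement}
Write $\mu=\mu_r(H)$. Choose $\theta\in(0,1)$ so small that $B=(1-(1-\theta)\mu)^{-1}$ satisfies $B^\alpha>r$. Let $\pi$ be uniform on $\Sigma=[r]$ and let $\cA=\{\Sigma\}$. Then $\cE$ depends only on the pairs, and it holds a.a.s.\ if $C=2$ and $\eta_n\to0$ slowly. Set $\psi=\theta B$ on monochromatic tuples and $\psi=B$ otherwise.

Rounding a profile randomly to a colouring of $K_n$ shows that
\[
\Xi(w)\le B\big(1-(1-\theta)\mu\big)-1+o(1)=o(1).
\]
By Proposition~\ref{prop:upper} and Markov's inequality, a.a.s.\ every sequence of labels has $\Psi\le r^Ne^{2\gamma N}$.

By Lemma~\ref{lem:Poisson}(ii), the number of copies completed by $f_j$ is asymptotically Poisson with mean $k\alpha(j/N)^{k-1}$, given a past consistent with $\cE$. For large $\Delta$, Azuma's inequality therefore shows that $\Psi$ a.a.s.\ contains at least $(\alpha-\gamma)N$ factors $\psi$. A colouring with at most $\gamma N$ monochromatic copies would then have
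\[
\Psi\ge B^{(\alpha-\gamma)N}\theta^{\gamma N+o(N)},
\]
which is impossible for small $\gamma$. This proves the statement for $\Gamma_N$. It follows for $G(n,p_\alpha)$, which a.a.s.\ contains the graph $\Gamma_N$ belonging to a slightly smaller $\alpha$.\qed

\subsection{Proof of Corollaries~\ref{cor:common} and~\ref{cor:small}}
The optimisation problem defining $\alpha_*$ also arises for random hypergraphs~\cite{AN,DFG}. We include the estimates we need.

For $r=2$ and $x=(\frac{1+y}2,\frac{1-y}2)$ we have
\[
\operatorname{KL}(x)=\sum_{i\ge1}\frac{y^{2i}}{2i(2i-1)},\qquad q_3(x)=\frac{y^2}3,\qquad q_4(x)=\frac{6y^2+y^4}{49}.
\]
So $\alpha_*(3,2)=3/2$ and $\alpha_*(4,2)=49/12$. Both $K_3$ and $C_4$ are $2$-common, and $\alpha=c^2/3$ and $\alpha=c^3/4$, respectively. This gives Corollary~\ref{cor:small}.

For Corollary~\ref{cor:common} put $R=r^{k-1}$. The $1$-statement follows from $-\ln(1-1/R)>1/R$. For the $0$-statement we may assume that $R$ is large, by increasing $C$. Let $A=\ln r-2e^{19}/R$. It suffices to prove that
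\[
F(x)=\operatorname{KL}(x)-A\Big(\sum_ix_i^k-\frac1R\Big)\ge0\qquad\text{for all }x,
\]
because then $\alpha_*\ge A(R-1)^2/R\ge(R-2)\ln r-2e^{19}$.

The minimum of $F$ is attained at an interior point $x$, where $\ln x_i-Akx_i^{k-1}$ does not depend on $i$. Let $z$ be the largest coordinate of $x$, and put $\ell=\ln R$ and $y=-(k-1)\ln z\in[0,\ell]$. The stationarity condition gives
\begin{equation}\label{eq:F}
F(x)\ge\ln(rz)-Az^{k-1}\big(1+(k-1)(1-z)\big)\ge\Big(1-\frac y\ell\Big)\ln r-A(1+y)e^{-y}.
\end{equation}

If $y\ge\ell-1$, then $z^{k-1}\le e/R$. The function $u\ln u-Au^k$ is then convex on $[0,z]$, and $F(x)\ge0$ by Jensen's inequality.

If $6/\ell\le y\le\ell-1$, then $1-(1+y)e^{-y}\ge y/\ell$. For $y\le1$ this holds because the left side is at least $y^2/6$, and for $y\ge1$ it follows by concavity from the two endpoints. So~\eqref{eq:F} gives $F(x)\ge0$.

If $y\le6/\ell$, then every other coordinate satisfies $\ln(z/x_i)\ge Ak(1-12/\ell)\ge k\ln r-19$. Hence $1-z\le e^{19}/R$, and~\eqref{eq:F} gives $F(x)\ge\ln(rz)-A\ge0$.\qed

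\subsection{Proof of Theorem~\ref{thm:Tur}}
Both conditions on $\alpha$ are strict, so we may change $\eps$ slightly. It therefore suffices to treat $\Gamma_N$ and to ignore errors of order $o(N)$. We take $\Sigma=\{0,1\}$.

\subsubsection*{The $0$-statement}
Let $\pi(1)=\eps$, let nothing be visible, and set
\[
\psi(x)=1-\prod_{i\le k}\frac{x_i-\eps}{1-\eps}.
\]
This function is non-negative and balanced, and it vanishes at $(1,\dots,1)$. For a profile of the doubled model let $w(f)\in[0,\eps]$ be the mass of $(1,1)$, and put $\xi=|w-\eps^2|/(\eps-\eps^2)\le1$. H\"older's inequality gives $\Xi\le(\eps/(1-\eps))^k\,\EE_f\xi^2$.

Let $\phi(z)=z\ln z-z+1$. The function $\phi(z)/(z-1)^2$ is decreasing, so
\[
I\ge\eps^2\,\EE_f\phi(w/\eps^2)\ge\eps^2\phi(1/\eps)\,\EE_f\xi^2\ge\eps\big(\ln\tfrac1\eps-1\big)\EE_f\xi^2\ge\alpha\Xi.
\]
By Lemma~\ref{lem:second}, for every $\delta>0$ we have $\ex(\Gamma_N,H)\ge(\eps-2\delta)N$ with probability at least $e^{-\delta N}$. The bounded differences inequality now shows that a.a.s.\ $\ex(\Gamma_N,H)\ge(\eps-o(1))N$.\qed

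\subsubsection*{The $1$-statement}
Let $\psi(x)=1-\prod_ix_i$, $\cA=\{\Sigma\}$, and $\pi(1)=\rho$. Consider a profile with $\EE_fw_1(f)=s$. The Sidorenko property and convexity give
\[
\alpha\Xi(w)-I(w)\le-\alpha s^k-s\ln\frac s\rho-(1-s)\ln\frac{1-s}{1-\rho}+o(1).
\]
The right side is concave in $s$, and we choose $\rho\in(0,1)$ so that its maximum is at $s=\eps$.

Apply Proposition~\ref{prop:upper} and divide by the probability of a fixed label sequence with $\lfloor\eps N\rfloor$ ones. The expected number of such sequences with $\Psi=1$, restricted to $\cE$, is at most
\[
\exp\Big(\big(\eps\ln\tfrac e\eps-\alpha\eps^k+2\gamma\big)N\Big),
\]
which is $o(1)$ for small $\gamma$. An $H$-free set of $\lfloor\eps N\rfloor$ unrepeated pairs would give such a sequence. Hence a.a.s.\ $\ex(\Gamma_N,H)\le(\eps+o(1))N$.\qed

\end{document}
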